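\documentclass[a4paper]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Spin}{\mathrm{Spin}}
\begin{document}
\title{Description of Magnetic Monopoles by Pure Spinors in Every Odd Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift quantum mechanics from $\textbf{R}^{2k+1}$ to the complex cone of pure spinors, for every $k\geq1$. States with unequal powers of the complex coordinates and their conjugates describe the $\Spin(2k)$ monopole of any half-integer charge, without strings. The known description of the Dirac monopole in $\textbf{C}^2$ is the case $k=1$. Quantising the cone gives a rotationally invariant noncommutative space with monopoles in every odd dimension. We compute its magnetic field and the full spectrum of its Coulomb problem exactly.
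\end{abstract}

\section{Introduction}
No magnetic monopole has been detected, but the idea has had a lasting effect on quantum mechanics (QM). Dirac showed that a monopole, described by a potential singular along a string, is consistent with QM only if its charge $\mu$ is a half-integer \cite{dirac}. Wu and Yang traded the string for a fibre bundle \cite{WuYang}. Zwanziger, and McIntosh and Cisneros, found that the Coulomb problem keeps its hidden symmetry in the field of a monopole if a particular inverse-square potential is added \cite{zwanziger,MC}.

Kov\'a\v{c}ik and Pre\v{s}najder \cite{KP} gave a description in which no potential has to be put in. They lift QM from $\textbf{R}^3$ to $\textbf{C}^2$ by the Hopf map, write the Laplace operator as a double Poisson bracket, and obtain monopoles by enlarging the class of states. The bracket can be quantised. This gives monopoles \cite{mm,mm2} in the noncommutative space $\textbf{R}^3_\lambda$ \cite{Jabbari}, where the Coulomb problem is exactly solvable \cite{GP}.

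Monopoles are not confined to three dimensions. Yang found one in $d=5$ \cite{Yang}, and Meng solved the Coulomb problem with a $\Spin(2k)$ monopole in every dimension $d=2k+1$ \cite{Meng,MZ}, using gauge potentials. Lifts to a flat space are known for $d=5$ and $d=9$ \cite{Iwai,Le}, and there the Hopf fibrations of spheres run out. Montgomery lifted the classical problem in any dimension to the real cone over $SO(d)$ \cite{Mont}, but that lift does not supply a Poisson structure on the configuration space. To our knowledge, the full construction of \cite{KP,mm}, including its noncommutative version, has been carried out only for $d=3$.

In this paper we carry it out for all $d=2k+1$. The idea is to keep the quadratic Hopf map and to replace $\textbf{C}^2$ by the cone of pure spinors, with a suitable measure. We prove the following.
\begin{enumerate}
\item On the cone, a double Poisson bracket acting on generalized states is exactly the Laplace operator of the $\Spin(2k)$ monopole, including the inverse-square term required by the hidden symmetry, see \eqref{MICZ}. Every half-integer charge occurs. No other invariant complex cone of spinors carries the Hopf map.
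\item The cone can be quantised so that the double bracket becomes a double commutator with no correction terms, see \eqref{main}. This defines QM with monopoles in a noncommutative space $\textbf{R}^d_\lambda$. Its magnetic field is \eqref{NCfield}.
\item The Coulomb problem in this space is exactly solvable for every $k$ and every charge, with the spectrum \eqref{spectrum}.
\end{enumerate}

Several ingredients are borrowed. Pure spinors go back to Cartan \cite{Chev} and serve as higher-dimensional twistors \cite{BC}. Generalized Hopf maps and their relation to monopoles on a fixed even sphere are familiar from the quantum Hall effect \cite{Hasebe}, and fuzzy even spheres are described in \cite{GKP,Ram}. Our measure is the Calabi--Yau volume of the cone, see \cite{Ced} for $k=4$. We use Berezin's symbols \cite{Berezin}, and the ladder operators below belong to the dynamical algebra $so(2,2k+2)$ of \cite{MZ}.

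\section{Quantum mechanics on pure spinors}
We set $\hbar$ and the mass to one and sum over repeated indices. Let $S=\Lambda^0\oplus\dots\oplus\Lambda^k$ be the Fock space of $k$ fermionic oscillators $\psi_b$, graded by the fermion number, and let $z_0$ be its unit vacuum. The Hermitian matrices
\begin{equation}
\Gamma_{2b-1}=\psi_b^++\psi_b,\qquad \Gamma_{2b}=i(\psi_b^+-\psi_b),\qquad \Gamma_d=(-1)^{\psi_b^+\psi_b}
\end{equation}
obey $\Gamma_i\Gamma_j=\delta_{ij}+\Gamma_{ij}$, where the antisymmetric $\Gamma_{ij}$ generate $\Spin(d)$. For $k=1$ they are the Pauli matrices. The cone of pure spinors is
\begin{equation}
\cC=\{\,t\,Uz_0:\ t>0,\ U\in\Spin(d)\,\}.
\end{equation}
Its tangent space at $z_0$ is the real span of $z_0$ and the $\Gamma_{ij}z_0$, which is $\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$. Thus $\cC$ is a connected complex manifold of complex dimension $2k+s$, where
\begin{equation}
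s=\tfrac12(k-1)(k-2).
\end{equation}
For $k=1,2$ it is $\textbf{C}^2\setminus\{0\}$ and $\textbf{C}^4\setminus\{0\}$. For larger $k$ it is curved.

Define
\begin{equation}\label{Hopf}
x_i=z^\dagger\Gamma_i z,\qquad r=z^\dagger z,
\end{equation}
and let $P(z)$ be the orthogonal projector onto the tangent space of $\cC$ at $z$. On $\cC$ we have
\begin{equation}\label{ids}
x_i\Gamma_iz=rz,\qquad \Gamma_iz\otimes\Gamma_iz=z\otimes z,\qquad P\,\Gamma_iz=\Gamma_iz,\qquad \mathrm{tr}(P\Gamma_i)=s\,\frac{x_i}{r}.
\end{equation}
These relations are covariant and homogeneous, so it is enough to check them at $z_0$. There $\Gamma_dz_0=z_0$, $\Gamma_{2b-1}z_0=\psi_b^+z_0$ and $\Gamma_{2b}z_0=i\psi_b^+z_0$, which gives the first three. For the last one, $\mathrm{tr}(P\Gamma_d)=1-k+\binom k2=s$, while the other $\Gamma_i$ change the fermion number and give zero. The first relation implies $|x|=r$. Hence \eqref{Hopf} maps $\cC$ onto $\textbf{R}^d\setminus\{0\}$, and each fibre is an orbit of $\Spin(2k)$.

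We shall also need the inclusion
\begin{equation}\label{linear}
\mathrm{span}_{\textbf{C}}\{\Gamma_1z,\dots,\Gamma_dz\}\subset\cC\cup\{0\},\qquad z\in\cC .
\end{equation}
At $z_0$ this span is $\Lambda^0\oplus\Lambda^1$. A rotation that preserves the line of $z_0$ brings any of its vectors into the plane of $z_0$ and $\psi_1^+z_0$. The subgroup $\Spin(3)$ of the directions $1,2,d$ acts on this plane as $SU(2)$, so it is transitive on unit vectors.

The choice of $\cC$ is forced. Suppose that $|x|=r$ on a connected complex submanifold $\cC'\subset S\setminus\{0\}$ that is invariant under rotations and scalings. Then $(z'\otimes z')^\dagger(1-\Gamma_i\otimes\Gamma_i)(z\otimes z)$ vanishes for $z'=z$. Being holomorphic in $z$ and antiholomorphic in $z'$, it vanishes for all $z,z'\in\cC'$. The span of the $z\otimes z$ is invariant under $\Spin(d)$, and therefore under $\Gamma_i\otimes\Gamma_i$, because $S\otimes S$ is multiplicity free. So the second relation in \eqref{ids} holds on $\cC'$. It says that the matrix $T$ with the $2k+2$ columns $\Gamma_1z,\dots,\Gamma_dz,iz$ obeys $TT^t=0$, and so has rank at most $k+1$. The vectors $v\in\textbf{C}^d$ with $v_i\Gamma_iz=0$ then form a space of dimension at least $k$. This is Cartan's definition of a pure spinor, and such spinors form the single orbit $\cC$ \cite{Chev}. Hence $\cC'=\cC$.

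We can now set up QM. Let $d\mathrm{vol}$ be the volume induced on $\cC$ from $S$, and put
\begin{equation}\label{norm}
d\nu=c\,r^{-s}d\mathrm{vol},\qquad \|\Phi\|^2=\int_\cC r\,|\Phi|^2\,d\nu .
\end{equation}
The measure $r\,d\nu$ is rotationally invariant and scales as $t^{2d}$ under $z\to tz$. We may therefore fix $c$ so that it projects to $d^dx$. The induced symplectic structure gives
\begin{equation}
\{z_\alpha,\cdot\}=-iP_{\alpha\beta}\,\partial_{z^*_\beta},\qquad \{z^*_\alpha,\cdot\}=iP_{\beta\alpha}\,\partial_{z_\beta},
\end{equation}
and we define the Laplace operator by
\begin{equation}\label{lapl}
\Delta\Phi=r^{s-1}\{z^*_\alpha,\,r^{-s}\{z_\alpha,\Phi\}\}.
\end{equation}
For $k=1$ this is the operator of \cite{KP}. Hamiltonian vector fields preserve $d\mathrm{vol}$, so $-\Delta$ is symmetric on compactly supported functions, with the quadratic form $\int\sum_\alpha|\{z_\alpha,\Phi\}|^2d\nu$.

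To evaluate $\Delta$, we use the holomorphic vector fields
\begin{equation}
D_0=z_\alpha\partial_{z_\alpha},\qquad D_i=(\Gamma_iz)_\alpha\partial_{z_\alpha},\qquad D_{ij}=(\Gamma_{ij}z)_\alpha\partial_{z_\alpha}.
\end{equation}
They are tangent to $\cC$ and obey $[D_i,D_j]=-2D_{ij}$, $D_ir=x_i$ and $D_ix_j+D_jx_i=2r\delta_{ij}$. For any function $F$, the Leibniz rule and \eqref{ids} give
\begin{align}\label{div}
r^s\{z^*_\alpha,r^{-s}F\,(\Gamma_iz)_\alpha\}&=i\big(D_i+\mathrm{tr}(P\Gamma_i)-s\,x_i/r\big)F=iD_iF,\\
r^s\{z^*_\alpha,r^{-s}F\,z_\alpha\}&=i\big(D_0+\mathrm{tr}P-s\big)F=i(D_0+2k)F.\nn
\end{align}
The cancellation in the first line is the reason for the weight $r^{-s}$. For $\Phi=f(x)$ we have $\{z_\alpha,\Phi\}=-i(\Gamma_iz)_\alpha\partial_if$, and so
\begin{equation}
\Delta f(x)=\frac1r D_i\,\partial_if=\partial_i\partial_if .
\end{equation}
Functions of $x$ therefore carry ordinary QM in $\textbf{R}^d$. Any other power of $r$ in the weight would leave a term proportional to $x_i\partial_if/r^2$.

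\section{Generalized states}
For an integer $\kappa\geq0$, let $\Xi_\kappa$ be the space of homogeneous polynomials of degree $\kappa$ in $z$, restricted to $\cC$, and put $\mu=\kappa/2$. The generalized states are finite sums of terms
\begin{equation}\label{states}
\Phi=f(x)\,\xi(z),\qquad \xi\in\Xi_\kappa ,
\end{equation}
with $f$ smooth for $x\neq0$. For $k=1$ such polynomial factors appear in \cite{mm}. Unlike the phase factors of \cite{KP}, they are smooth on all of $\cC$.

It is useful to let $f$ depend on $x_i$ and $r$ as separate variables, with partial derivatives $f_i$ and $f_0$. Then
\begin{equation}\label{first}
\{z_\alpha,\Phi\}=-i\big(f_i\,\Gamma_iz+f_0\,z\big)_\alpha\,\xi ,
\end{equation}
and \eqref{div} gives
\begin{align}\label{rDelta}
r\Delta\Phi&=D_i(f_i\xi)+(D_0+2k)(f_0\xi)\\
&=\big(rf_{ii}+2x_if_{0i}+rf_{00}+(\kappa+2k)f_0\big)\xi+f_i\,D_i\xi .\nn
\end{align}
With $f$ written as a function of $x$ alone, the velocity operator $V_i=-\frac i2[\Delta,x_i]$ is
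\begin{equation}\label{nabla}
V_i=-i\nabla_i,\qquad \nabla_i(f\xi)=(\partial_if)\,\xi+\frac{f}{2r}D_i\xi=\frac{D_i+\bar D_i}{2r}\,(f\xi),
\end{equation}
where $\bar D_i$ is the complex conjugate of $D_i$. Applying \eqref{nabla} twice, we obtain the field strength
\begin{equation}\label{field}
[V_i,V_j](f\xi)=\frac{f}{2r^3}\big(rD_{ij}+x_iD_j-x_jD_i\big)\xi .
\end{equation}

Let us identify this field. The fibre over a point of the positive $d$-th axis is the $\Spin(2k)$ orbit of a highest weight vector of the half-spin representation $\Gamma_d=1$. The restrictions of $\Xi_\kappa$ to it form the dual of the $\kappa$-th Cartan power of that representation. This is irreducible, with highest weight $(\mu,\dots,\mu,\pm\mu)$. Rotating and scaling the fibre, we get a vector bundle over $\textbf{R}^d\setminus\{0\}$. A basis of $\Xi_\kappa$ spans every fibre of this bundle, so the states \eqref{states} are exactly its smooth sections. The norm \eqref{norm} is their $L^2$ norm, the probability density being the fibre average of $|\Phi|^2$.

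On the fibre just considered, $\Gamma_dz=z$ and $\Gamma_jz=\Gamma_{jd}z$ for $j<d$. By \eqref{nabla}, radial parallel transport is the scaling of $z$, and transport along a great circle is the rotation in the plane of that circle. This is the Levi-Civita spin connection of $S^{2k}$, extended radially, which is the generalized Dirac monopole of \cite{Meng}. On the axis, \eqref{field} has no radial components, and its other components are the $\Spin(2k)$ generators $D_{ij}/2r^2$. For $k=1$ it is $i\mu\,\varepsilon_{ijm}x_m/r^3$, as in \cite{KP}, and for $k=2$ it is the Yang monopole.

The dynamics comes out as well. The first two relations in \eqref{ids} give
\begin{equation}\label{Cas}
x_iD_i\,\xi=r\kappa\,\xi,\qquad D_iD_i\,\xi=\big(d\kappa+\kappa(\kappa-1)\big)\xi=\kappa(\kappa+2k)\,\xi .
\end{equation}
From \eqref{rDelta} and \eqref{nabla},
\begin{equation}
(\nabla_i\nabla_i-\Delta)(f\xi)=f\Big(\frac{D_iD_i}{4r^2}-\frac{x_iD_i}{2r^3}\Big)\xi ,
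\end{equation}
and therefore
\begin{equation}\label{MICZ}
-\frac12\Delta=\frac12V_iV_i+\frac{\mu(\mu+k-1)}{2r^2}.
\end{equation}
The last term is exactly the one that is added in \cite{Meng} to keep the Runge--Lenz vector conserved. Here it follows from \eqref{lapl}, which does not mention the charge.

The charge is a half-integer because $\kappa$ is a degree. To obtain the opposite charge, replace $\Gamma_i$ by $-\Gamma_i$. This leaves $\cC$ and \eqref{ids} unchanged and exchanges the two half-spin representations. The same replacement works in the following sections, so we keep $\mu\geq0$. This completes the proof of (i).

For later use we decompose the polynomial states. Let $W_n$ be spanned by the functions $p(x,r)\xi$, with $p$ a homogeneous polynomial of degree $n$ and $\xi\in\Xi_\kappa$. On $W=\bigoplus_nW_n$ define
\begin{equation}
K_+=r,\qquad K_-=r\Delta,\qquad K_0=r\partial_r+k ,
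\end{equation}
where $r\partial_r=x_i\nabla_i$. Then $K_0=n+\mu+k$ on $W_n$. By \eqref{rDelta}, $K_\pm$ map $W_n$ to $W_{n\pm1}$ and $[K_-,K_+]=2K_0$.

The $L^2$ sections of the monopole bundle over $S^{2k}$ contain the representations $R_l$ of $\Spin(d)$ with highest weights $(l+\mu,\mu,\dots,\mu)$, $l=0,1,\dots$, once each, and no others \cite[Section 5.1]{Meng}. Multiply the highest weight vector of $\Xi_\kappa$ by the $l$-th power of the linear function of $x$ of highest weight. The product generates a copy $\mathcal{Y}_l\subset W_l$ of $R_l$. The first component of every weight of $W_n$ is at most $n+\mu$, so $R_l$ does not occur in $W_n$ for $n<l$. In particular $K_-\mathcal{Y}_l=0$. Since an element of $W_n$ is determined by its values at $r=1$, we conclude that
\begin{equation}\label{harm}
W_n=\bigoplus_{l=0}^nr^{n-l}\,\mathcal{Y}_l,\qquad K_-\,r^jY=j(j+2h-1)\,r^{j-1}Y ,
\end{equation}
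for $Y\in\mathcal{Y}_l$ and $h=l+\mu+k$.

\section{Noncommutative space}
The noncommutative space has a length scale $\lambda$. We calculate with $\lambda=1$ and restore it in the results.

Take bosonic oscillators $[A_\alpha,A_\beta^+]=\delta_{\alpha\beta}$, one for each component of $S$, and the coherent states $|z\rangle=e^{z_\alpha A^+_\alpha}|0\rangle$ with $z\in\cC$. Their $n$-particle components span a space $\cF_n$, which carries the irreducible representation $(\frac n2,\dots,\frac n2)$ of $\Spin(d)$. The $A_\alpha$ preserve $\cF=\bigoplus_n\cF_n$. Let $a_\alpha$ be their restrictions to $\cF$, and let $a^+_\alpha$ be the adjoints within $\cF$. We put
\begin{equation}
N=a^+_\alpha a_\alpha,\qquad \mathsf{x}_i=a^+\Gamma_ia .
\end{equation}
Because $D_0$ and $D_i$ are tangent to $\cC$,
\begin{equation}\label{coh}
a_\alpha|z\rangle=z_\alpha|z\rangle,\qquad N|z\rangle=D_0|z\rangle,\qquad \mathsf{x}_i|z\rangle=D_i|z\rangle .
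\end{equation}
By \eqref{Cas}, $\mathsf{x}_i\mathsf{x}_i=N(N+2k)$. The space $\textbf{R}^d_\lambda$ is thus a sequence of concentric fuzzy $2k$-spheres.

We consider operators $\Psi$ on $\cF$ with finitely many nonzero blocks, and their symbols
\begin{equation}
\sigma(\Psi)=e^{-r}\langle z|\Psi|z\rangle .
\end{equation}
The symbol determines $\Psi$, since $\langle z'|\Psi|z\rangle$ is holomorphic in $z$ and antiholomorphic in $z'$. The generalized states are the operators whose symbols lie in $e^{-r}W$. Every element $p\,\xi$ of $W_n$ arises in this way, from the normal-ordered operator
\begin{equation}\label{normal}
\Psi=\;:\!p(A^+\Gamma A,A^+A)\,\xi(A)\!:\qquad\mbox{restricted to }\cF_{n+\kappa}.
\end{equation}

It is essential that \eqref{normal} maps into $\cF_n$ without any projection. Indeed, it sends $|z\rangle$ to a combination of products of $n$ factors $u_\alpha A^+_\alpha$ acting on $|0\rangle$, with each $u$ in the span \eqref{linear}, which contains $z$. By polarisation this is a combination of vectors $(u_\alpha A_\alpha^+)^n|0\rangle$ with $u\in\cC$. It follows that multiplying $\Psi$ by $a_\alpha$ from the left acts on $p\,\xi$ as the unconstrained derivative $\partial_{z^*_\alpha}$. Multiplying from the right gives a factor $z_\alpha$. Writing $\sigma(\Psi)=f\xi$ with $f=e^{-r}p$, we get the analogue of \eqref{first},
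\begin{equation}\label{firstNC}
[a_\alpha,\Psi]=\Psi_i\,(\Gamma_ia)_\alpha+\Psi_0\,a_\alpha,\qquad \sigma(\Psi_i)=f_i\xi,\quad\sigma(\Psi_0)=f_0\xi .
\end{equation}

Next we quantise the measure. Define
\begin{equation}\label{w}
w=\int_\cC|z\rangle\langle z|\,e^{-r}d\nu,\qquad w\big|_{\cF_n}=|S^{2k}|\,\frac{(n+2k-1)!}{n!\,\dim\cF_n},
\end{equation}
where $|S^{2k}|$ is the area of the unit sphere. The second form follows from Schur's lemma by taking the trace, as $\nu$ projects to $d^dx/r$. The weight $w$ is constant for $k=1,2$.

Integrating \eqref{div} over $\cC$ gives $\int D_iF\,d\nu=\int(D_0+2k)F\,d\nu=0$ whenever $F$ is a polynomial times $e^{-r}$. There is no boundary term at the vertex, since the radial part of $d\nu$ is $r^{2k-1}dr$. We apply this to the matrix elements of $e^{-r}|z\rangle\langle z|$ and use \eqref{coh}:
\begin{align}\label{parts}
(\Gamma_ia)_\alpha\,w\,a^+_\alpha&=\int x_i\,|z\rangle\langle z|\,e^{-r}d\nu=\mathsf{x}_i\,w,\\
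a_\alpha\,w\,a^+_\alpha&=\int r\,|z\rangle\langle z|\,e^{-r}d\nu=(N+2k)\,w .\nn
\end{align}

The radius, the coordinates, the Laplace operator and the norm are now defined by
\begin{align}\label{defs}
\hat r\Psi&=\tfrac12(N\Psi+\Psi N)+k\Psi, & \hat X_i\Psi&=\tfrac12(\mathsf{x}_i\Psi+\Psi\mathsf{x}_i),\\
\hat\Delta\Psi&=-\frac1{\hat r}\Big(\big[a^+_\alpha,[a_\alpha,\Psi]\,w\big]\,w^{-1}\Big), & \|\Psi\|^2&=\mathrm{Tr}\big[\Psi^+(\hat r\Psi)\,w\big].\nn
\end{align}
For $k=1$ we have $w=4\pi$, and these are the definitions of \cite{mm}, where $\kappa$ has the opposite sign. The Hilbert space $\mathcal{H}^\lambda_\kappa$ is the completion of the generalized states in this norm.

We claim that $\hat\Delta$ preserves the generalized states and that, exactly,
\begin{equation}\label{main}
\sigma(\hat r\hat\Delta\Psi)=r\Delta\,\sigma(\Psi).
\end{equation}
To prove it, insert \eqref{firstNC} into the double commutator and use \eqref{parts}:
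\begin{equation}
\hat r\hat\Delta\Psi=\Psi_i\,\mathsf{x}_i-a^+_\alpha\Psi_i(\Gamma_ia)_\alpha+\Psi_0(N+2k)-a^+_\alpha\Psi_0a_\alpha .
\end{equation}
By \eqref{coh}, the symbols of the four terms are $(D_i+x_i)(f_i\xi)$, $-x_if_i\xi$, $(D_0+r+2k)(f_0\xi)$ and $-rf_0\xi$. Their sum is the first line of \eqref{rDelta}, which proves \eqref{main}.

On the polynomial $\varphi=\langle z|\Psi|z\rangle\in W$, equations \eqref{coh} and \eqref{main} say that the operators act as
\begin{equation}\label{onW}
\hat r=K_0,\qquad \hat X_i=r\nabla_i,\qquad \hat r\hat\Delta=e^rK_-e^{-r}=K_++K_--2K_0 .
\end{equation}
All three preserve $W$. With $\lambda$ restored, the symbol is formed with the coherent state $|z/\sqrt\lambda\rangle$, and on symbols
\begin{equation}\label{onsymbols}
\hat r=r+\lambda(r\partial_r+k),\qquad \hat X_i=x_i+\lambda r\nabla_i,\qquad \hat r\hat\Delta=r\Delta .
\end{equation}
At $\lambda=0$ these are the operators of the previous section.

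These operators are symmetric. Put $(\Psi',\Psi)=\mathrm{Tr}[\Psi'^+\Psi w]$. Since $w$ is a function of $N$, both $\hat r$ and $\hat X_i$ are symmetric for this product, and they commute. Cyclicity of the trace gives $(\Psi',\hat r\hat\Delta\Psi)=-([a_\alpha,\Psi'],[a_\alpha,\Psi])$. Hence $\hat r$, $\hat X_i$ and $\hat\Delta$ are symmetric in $\mathcal{H}^\lambda_\kappa$. The $W_n$ are mutually orthogonal, so by \eqref{onW} $K_-$ is the adjoint of $K_+$ for the product $(\cdot,\cdot)$.

It remains to find the magnetic field. Introduce $B_i^+=[\hat X_i,K_+]$, which multiplies $\varphi$ by $x_i$, and its adjoint $B_i^-=[K_-,\hat X_i]$ for the same product. The velocity is
\begin{equation}\label{VNC}
\hat V_i=-\frac i2[\hat\Delta,\hat X_i]=\frac{i}{2K_0}(B_i^+-B_i^-).
\end{equation}
The relation $[\hat X_i,B_j^+]=\delta_{ij}K_+$ and its adjoint give the deformed Heisenberg relation
\begin{equation}
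[\hat X_i,\hat V_j]=i\delta_{ij}\big(1+\tfrac12\lambda^2\hat\Delta\big).
\end{equation}

Let $\varphi=p\,\xi\in W_n$, $\rho=n+\mu+k$ and $\Box p=p_{mm}-p_{00}$. Equations \eqref{rDelta} and \eqref{nabla} read
\begin{equation}
K_-\varphi=\big(2(\rho-1)p_0+r\Box p\big)\xi+p_mD_m\xi,\qquad \hat X_i\varphi=(rp_i+x_ip_0)\xi+\tfrac12pD_i\xi .
\end{equation}
The map $p\mapsto rp_i+x_ip_0$ commutes with $\Box$, so the commutator of these two operators is
\begin{equation}
B_i^-\varphi=\big(2(\rho-1)p_i-x_i\Box p\big)\xi+Z_i,\qquad Z_i=p_0D_i\xi+p_mD_{im}\xi .
\end{equation}
With $\eta=(x_ip_j-x_jp_i)\xi$ and $\zeta=x_iZ_j-x_jZ_i$, this gives
\begin{align}
(B_i^+B_j^--B_j^+B_i^-)\varphi&=2(\rho-1)\eta+\zeta,\\
(B_i^-B_j^+-B_j^-B_i^+)\varphi&=-2(\rho+1)\eta-\zeta+2pD_{ij}\xi .\nn
\end{align}
The $B_i^+$ commute among themselves, and so do the $B_i^-$. By \eqref{VNC}, $[\hat V_i,\hat V_j]\varphi$ is therefore the first line divided by $4\rho(\rho-1)$ plus the second line divided by $4\rho(\rho+1)$. The first term is absent when $n=0$. The terms with $\eta$ cancel, leaving
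\begin{equation}
2\rho(\rho^2-1)\,[\hat V_i,\hat V_j]\varphi=(\rho-1)\,pD_{ij}\xi+\zeta .
\end{equation}
Finally we write the symbol as $f(x)\xi$ and use $x_mD_{jm}\xi=rD_j\xi-\kappa x_j\xi$, which follows from \eqref{ids}. The result is
\begin{align}\label{NCfield}
2\hat r(\hat r^2-\lambda^2)\,[\hat V_i,\hat V_j](f\xi)&=(\hat r-\lambda)(fD_{ij}\xi)+f\,(x_iD_j-x_jD_i)\xi\\
&\quad+\lambda\,(\partial_mf)\,(x_iD_{jm}-x_jD_{im})\xi .\nn
\end{align}
It vanishes for $\kappa=0$, and at $\lambda=0$ it is the monopole field \eqref{field}. For $k=1$, where $D_{ij}=i\varepsilon_{ijm}D_m$, the right-hand side reduces to $i\kappa\,\varepsilon_{ijm}\hat X_m(f\xi)$, which is the field found in \cite{mm}. This completes the proof of (ii).

\section{The Coulomb problem}
Consider $\hat H=-\frac12\hat\Delta-q/\hat r$ on $\mathcal{H}^\lambda_\kappa$, with $q$ real. By \eqref{onW},
\begin{equation}\label{eps}
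\hat H=1-\hat\epsilon,\qquad 2K_0\,\hat\epsilon=K_++K_-+2q .
\end{equation}
Choose a basis of each $\mathcal{Y}_l$ that is orthonormal for $(\cdot,\cdot)$. By \eqref{harm} and the adjointness of $K_\pm$, the states $r^jY$ form an orthogonal basis of $\mathcal{H}^\lambda_\kappa$, with
\begin{equation}
\|r^jY\|^2=(j+h)\,j!\,(2h)_j ,
\end{equation}
where $(\cdot)_j$ is the rising factorial. For fixed $Y$, the operator $\hat\epsilon$ is a Jacobi matrix in the normalised basis. Its diagonal and off-diagonal entries are
\begin{equation}
\frac{q}{j+h}\qquad\mbox{and}\qquad\frac12\sqrt{1-\frac{h(h-1)}{(j+h)(j+h+1)}} .
\end{equation}
As $h\geq1$, they are bounded uniformly in $l$, so $\hat H$ extends to a bounded self-adjoint operator. They tend to $0$ and $\frac12$ as $j\to\infty$. By Weyl's theorem, each of these matrices has the essential spectrum $[-1,1]$.

To find the eigenvalues $\epsilon$, put $\varphi=\sum_jg_j\,r^jY/(2h)_j$. The eigenvalue equation and the norm become
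\begin{gather}\label{rec}
(j+1)g_{j+1}+2\big(q-\epsilon(j+h)\big)g_j+(j+2h-1)g_{j-1}=0,\\
\|\varphi\|^2=\sum_j(j+h)\,\frac{j!}{(2h)_j}\,|g_j|^2 ,\label{normg}
\end{gather}
with $g_{-1}=0$. The solution is fixed by $g_0=1$.

First let $|\epsilon|\leq1$. For $\epsilon=\cos\theta$ with $0<\theta<\pi$, the $g_j$ are the Meixner--Pollaczek polynomials $P_j^{(h)}(-q/\sin\theta;\theta)$. For $\epsilon=\pm1$ they are $(\pm1)^jL_j^{(2h-1)}(\pm2q)$, with Laguerre polynomials. Both families are orthogonal for measures without atoms, with squared norms proportional to $(2h)_j/j!$ \cite[Sections 9.7 and 9.12]{KLS}. Both moment problems are determinate by Carleman's criterion. In the determinate case, the sum of the squares of the orthonormal polynomials at a real point is finite only at an atom \cite{Akh}. Hence \eqref{normg} diverges, and there are no eigenvalues in $[-1,1]$.

Now let $|\epsilon|>1$. Write $\epsilon=\frac12(t^{-1}+t)$ with $0<|t|<1$, and put $\delta=\frac12(t^{-1}-t)$. By \eqref{rec}, the series $g(y)=\sum_jg_jy^j$ obeys $(1-2\epsilon y+y^2)g'=2(\epsilon h-q-hy)g$. Therefore
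\begin{equation}
g(y)=(1-ty)^{-h-q/\delta}\,(1-y/t)^{-h+q/\delta}.
\end{equation}
If $g$ is singular at $y=t$, its radius of convergence is less than one and \eqref{normg} diverges. Otherwise the radius is greater than one and \eqref{normg} converges. An eigenvalue thus occurs exactly when $q/\delta-h$ is a non-negative integer, which we write as $I-l$. Moreover $\epsilon^2=1+\delta^2$, and $\epsilon$ has the sign of $\delta$.

Restoring $\lambda$, we have proved (iii). The spectrum of $\hat H$ consists of the band $[0,2/\lambda^2]$, which contains no eigenvalues, and for $q\neq0$ of the levels
\begin{equation}\label{spectrum}
E_I=\frac1{\lambda^2}\left(1-\mathrm{sgn}(q)\sqrt{1+\frac{\lambda^2q^2}{(I+\mu+k)^2}}\,\right),\qquad I=0,1,2,\dots
\end{equation}
The level $E_I$ carries the representation $R_0\oplus\dots\oplus R_I$. For $q>0$ and $\lambda\to0$ it tends to $-q^2/2(I+\mu+k)^2$, which is the level found in \cite{Meng}, with the same degeneracy. For $q<0$ the bound states lie above the band and have no commutative counterpart. For $k=1$ and $\mu=0$, \eqref{spectrum} is the result of \cite{GP}, and the case $k=1$, $\mu\neq0$ was treated algebraically in \cite{mm}.

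The independence of $l$ goes with a conserved Runge--Lenz vector. On $W$, with $\lambda=1$, put
\begin{equation}
\hat M_i=B_i^++B_i^--2\hat X_i\,\hat\epsilon .
\end{equation}
We have $[K_-,B_i^+]=2\hat X_i$ by \eqref{nabla}, and $[K_+,B_i^+]=0$. Together with their adjoints, these show that $B_i^++B_i^-$ commutes with $K_++K_-$. Equation \eqref{eps} then gives
\begin{equation}
K_0\,[B_i^++B_i^-,\hat\epsilon]=(B_i^+-B_i^-)\,\hat\epsilon,\qquad 2K_0\,[\hat X_i,\hat\epsilon]=B_i^+-B_i^- ,
\end{equation}
and so $[\hat M_i,\hat H]=0$.

\section{Conclusion}
The description of monopoles by generalized states does not depend on the accident that $\textbf{C}^2$ fibres over $\textbf{R}^3$. It holds in every odd dimension once $\textbf{C}^2$ is read as the cone of pure spinors. The one new ingredient needed is the weight $r^{-s}$, which cannot be seen in three or five dimensions. With it, the non-Abelian field, the quantisation of the charge and the inverse-square term of the Coulomb problem all follow from the single operator \eqref{lapl}.

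The same weight, in the form \eqref{w}, makes the quantisation exact. The resulting space $\textbf{R}^{2k+1}_\lambda$ keeps the rotational symmetry, the monopoles and the degeneracy of the Coulomb levels, while the kinetic energy acquires the upper bound $2/\lambda^2$.

We have treated one monopole in an odd dimension, and we make no claim about several centres or even dimensions. Also, for $k\geq2$ the states with $\kappa=0$ form a linear space but not an algebra, because products of the $\mathsf{x}_i$ generate additional modes on each fuzzy sphere \cite{Ram}. This does not affect QM, since all our observables and all radial potentials preserve the generalized states. An interacting field theory on $\textbf{R}^{2k+1}_\lambda$ would have to take those modes into account.

\end{document}
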